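\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Griffith energies under the Ciarlet--Ne\v{c}as condition]{Griffith energies under the Ciarlet--Ne\v{c}as condition: Linearization and $\Gamma$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small-strain $\Gamma$-limit of geometrically nonlinear Griffith energies on deformations satisfying the Ciarlet--Ne\v{c}as condition of non-interpenetration. The result holds in every dimension and requires no second-gradient regularization. The constraint does not turn into the contact condition $[u]\cdot\nu_u\ge0$. It turns into a finite, explicit surface energy: a crack whose jump vector points into the opposite lip at an angle $\theta$ costs $2\cos((\pi/3-\theta)_+)$ per unit area. The proof combines a piecewise rigid decomposition, obtained from the coarea formula, with an averaging over slicing directions and a calibration.
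\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, the energy of a body is the sum of a stored elastic energy and a multiple of the area of the crack. In finite elasticity the unknown is a deformation $y$ in the space $GSBV^2$, and in linearized elasticity it is a displacement $u$ in the space $GSBD^2$ of \cite{DM}. The two theories are related by writing $y=\id+\eps u$ and letting $\eps\to0$. For elastic bodies this limit was justified by {\sc Dal Maso, Negri, and Percivale} \cite{DNP}. For brittle bodies it is due to {\sc Friedrich}, in the plane \cite{F17} and, for energies containing a second gradient, in any dimension \cite{F20}.

These results allow the two lips of a crack to pass through each other. Each theory has its own way of forbidding this. In finite elasticity one imposes the \emph{Ciarlet--Ne\v{c}as condition} \cite{CN}, which {\sc Giacomini and Ponsiglione} \cite{GP} extended to deformations with cracks. In the linear theory one imposes the \emph{contact condition} $[u]\cdot\nu_u\ge0$ on the jump set, see, e.g., \cite{CCF}. It is natural to expect that the second condition is the linearization of the first.

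This question was studied by {\sc Almi, Davoli, and Friedrich} \cite{ADF} for a planar model with second gradient. They proved that a displacement satisfying the contact condition is a limit of admissible deformations whose energies converge to the linear Griffith energy. Conversely, they showed that such a convergence of energies forces the contact condition. They also gave an example of admissible deformations with bounded energy whose limit violates it. Thus the $\Gamma$-limit is not the linear Griffith model with contact condition. To our knowledge, it has not been identified, even in the setting of \cite{ADF}.

In the present paper we compute this limit in every dimension, for the Griffith energy without second gradient. Let $\theta\in[0,\pi/2]$ be given by $\sin\theta=([u]\cdot\nu_u)_-/|[u]|$. On displacements $u\in GSBD^2(\Omega)$, the $\Gamma$-limit is
\begin{equation}\label{eq:intro}
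\int_\Omega \tfrac12 \mathcal Q(e(u))\,dx+\int_{J_u}2\cos\big((\pi/3-\theta)_+\big)\,d\Hd ,
\end{equation}
where $\mathcal Q$ is the quadratic form of linear elasticity. The density equals $1$ exactly when the contact condition holds, and it equals $2$ for $\theta\ge\pi/3$. We also prove compactness, and convergence of minimum problems for a clamped body.

The density has a simple interpretation. A closing crack can be realized by cutting out a layer of thickness of order $\eps$ and moving it away. This is the mechanism behind the example in \cite{ADF}, and it costs two surfaces. Facets parallel to $[u]$ can slide and cost only one. A fine sawtooth made of both kinds of facets gives \eqref{eq:intro}. The main task is to show that no other microstructure is cheaper.

We now describe the proof of this lower bound. Our starting point is the method by which {\sc Friedrich and Solombrino} \cite{FS} join two piecewise rigid functions. They use the coarea formula both for the values and for the derivatives. On large components they control the derivative of an affine map by its values, and small components are set aside. We use these ideas to decompose a single deformation. The values of $y$ determine a rotation on each cube containing little crack. The coarea formula groups these rotations into a partition with bounded perimeter, and the remaining set, which has small volume, is treated again on a finer grid. After three rounds the error is small enough for linearization, see Proposition \ref{prop:dec}. Coarea arguments for the deformation gradient appear also in \cite{F20}, and much finer multiscale constructions in the plane in \cite{FSch}.

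The added boundaries have bounded area, but not small area. This loss is not acceptable when computing a sharp constant, and we remove it by working with the values of $u$. Near a jump point with traces $0$ and $\zeta$, we describe the two lips by cut-off functions of $|u|$ and $|u-\zeta|$ which vary slowly on a logarithmic scale. This is a smooth form of the choice among many orders of magnitude in the truncation lemma of \cite{FS}. We do not bound the gradients of these functions in $L^1$. We show instead that they are small as distributions, because $\log|z|$ and $\log|z\cdot\xi|$ differ by a bounded amount on average over the directions $\xi$, see Lemma \ref{lem:log}. (Generic directions are used for a related purpose in \cite{CC21}.) The Ciarlet--Ne\v{c}as condition then forces a third phase to separate the lips, and a calibration in the spirit of \cite{LM} gives the density.

The paper is organized as follows. Section \ref{sec:main} contains the model and the main results, and Section \ref{sec:prelim} collects the tools. The decomposition is proved in Section \ref{sec:dec} and the cell problem is solved in Section \ref{sec:cell}. Sections \ref{sec:lower} and \ref{sec:upper} are devoted to the lower and the upper bound. A rigidity lemma for maps with a small jump set is proved in the appendix.

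\section{The setting and main results}\label{sec:main}

\textbf{Notation:} Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We write $|E|$ for the Lebesgue measure of a set, $\partial^*E$ for its essential boundary, and $E^0$, $E^1$ for its points of density $0$ and $1$. The volume of the unit ball of $\R^{d-1}$ is $\omega_{d-1}$. For matrices, $|F|$ is the Frobenius norm and $\|F\|$ the operator norm. We set $t_\pm=\max\{\pm t,0\}$. The space $\overline{\R}{}^d=\R^d\cup\{\infty\}$ is the one-point compactification of $\R^d$.

\textbf{Function spaces:} We refer to \cite{AFP,DFT} for $SBV$ and $GSBV$, and to \cite{DM} for $GSBD$. The exponent in $GSBV^p$ or $GSBD^p$ means that $\nabla u$, respectively its symmetric part $e(u)$, lies in $L^p$, and that $\Hd(J_u)<\infty$. The jump is $[u]=u^+-u^-$, where $u^+$ is the trace on the side into which $\nu_u$ points. Functions in these spaces have finite one-sided traces $\Hd$-a.e.\ on every rectifiable set. Both spaces are stable under multiplication by characteristic functions of sets of finite perimeter. If $y\in GSBV^2(\Omega;\R^d)$ and $\Theta$ is bounded, Lipschitz, and $C^1$, then $\Theta(y)\in SBV$ and the chain rule holds. We abbreviate
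$$f_y:=\dist(\nabla y,SO(d)).$$

\textbf{Admissible deformations:} Let $\mathcal A(\Omega)$ be the set of $y\in GSBV^2(\Omega;\R^d)$ which satisfy $\det\nabla y>0$ a.e.\ and are injective outside a null set. This is equivalent to the Ciarlet--Ne\v{c}as condition, see \cite{GP}. By the area formula,
\begin{equation}\label{eq:CN}
\int_\Omega k(y)\det\nabla y\,dx\le\int_{\R^d}k\,dx\qquad\text{for all Borel } k\ge0 .
\end{equation}

\textbf{Functionals:} Let $W:\R^{d\times d}\to[0,\infty]$ be a Borel function such that
\begin{itemize}
\item[(${\rm H_1}$)] $W(RF)=W(F)$ for all $R\in SO(d)$ and all $F$,
\item[(${\rm H_2}$)] $W(F)\ge c\,\dist^2(F,SO(d))$ for some $c>0$ and all $F$,
\item[(${\rm H_3}$)] $W(I)=0$, and $W$ is of class $C^2$ near $I$.
\end{itemize}
The nonnegative form $\mathcal Q(F)=D^2W(I)F:F$ depends only on the symmetric part of $F$. For measurable $u:\Omega\to\overline{\R}{}^d$ we set
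$$\mathcal F_\eps(u)=\frac1{\eps^2}\int_\Omega W(\nabla y)\,dx+\Hd(J_y)\qquad\text{if } y=\id+\eps u\in\mathcal A(\Omega),$$
and $\mathcal F_\eps(u)=+\infty$ otherwise.

Parts of the body may break off and move by much more than $\eps$. As in \cite{CF}, we therefore allow the value $\infty$ in the limit. Let $X$ be the set of $u:\Omega\to\overline{\R}{}^d$ such that $E_u=\{u=\infty\}$ has finite perimeter and the function $\bar u$, equal to $u$ outside $E_u$ and to $0$ on $E_u$, lies in $GSBD^2(\Omega)$. For $\zeta\in\R^d\setminus\{0\}$ and $\nu\in S^{d-1}$ define $\theta\in[0,\pi/2]$ and $g$ by
\begin{equation}\label{eq:g}
\sin\theta=\frac{(\zeta\cdot\nu)_-}{|\zeta|},\qquad
g(\zeta,\nu)=\begin{cases}\cos\theta+\sqrt3\sin\theta&\text{if }\theta\le\pi/3,\\ 2&\text{if }\theta\ge\pi/3.\end{cases}
\end{equation}
This is the density in \eqref{eq:intro}. For $u\in X$ we set
$$\mathcal F(u)=\int_{\Omega\setminus E_u}\tfrac12\mathcal Q(e(\bar u))\,dx+\int_{J_{\bar u}\cap E_u^0}g([\bar u],\nu_{\bar u})\,d\Hd+\Hd(\partial^*E_u\cap\Omega),$$
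and $\mathcal F(u)=+\infty$ for $u\notin X$.

\textbf{Main results:} Convergence of displacements always means convergence in measure with values in $\overline{\R}{}^d$.

\begin{theorem}[Compactness and $\Gamma$-convergence]\label{th:main}
Assume {\rm (${\rm H_1}$)--(${\rm H_3}$)}, and let $\eps_n\to0$.
\begin{itemize}
\item[(i)] If $\sup_n\mathcal F_{\eps_n}(u_n)<\infty$, then a subsequence of $(u_n)_n$ converges to some $u\in X$.
\item[(ii)] If $u_n\to u$, then $\liminf_n\mathcal F_{\eps_n}(u_n)\ge\mathcal F(u)$.
\item[(iii)] For each $u\in X$ there exist $u_n\to u$ with $\mathcal F_{\eps_n}(u_n)\to\mathcal F(u)$.
\end{itemize}
\end{theorem}

Since $g\ge1$, with equality exactly for $\zeta\cdot\nu\ge0$, we obtain at once the characterization of \cite{ADF} in all dimensions and without second gradient.

\begin{corollary}[Contact condition]
A function $u\in GSBD^2(\Omega)$ satisfies $[u]\cdot\nu_u\ge0$ $\Hd$-a.e.\ on $J_u$ if and only if there exist $u_n\to u$ with $\mathcal F_{\eps_n}(u_n)\to\int_\Omega\frac12\mathcal Q(e(u))\,dx+\Hd(J_u)$.
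\end{corollary}

We treat boundary data in the following geometry only.

\begin{corollary}[Convergence of minima]\label{cor:min}
Let $\Omega_0\subset\subset\Omega$ be open with $\lambda\overline{\Omega_0}\subset\Omega_0$ for all $\lambda\in(0,1)$, and let $u_0\in C^\infty(\R^d;\R^d)$. Then
$$\lim_{\eps\to0}\ \inf\{\mathcal F_\eps(u):u=u_0\text{ on }\Omega\setminus\Omega_0\}=\min\{\mathcal F(u):u=u_0\text{ on }\Omega\setminus\Omega_0\},$$
and almost minimizers converge to minimizers along subsequences.
\end{corollary}

\begin{remark}[Nonsimple materials]
The model of \cite{F20,ADF} adds the term $\eps^{-2\beta}\int_\Omega|\nabla^2y|^2$, with $\beta<1$, and replaces $J_y$ by $J_y\cup J_{\nabla y}$. It has the same $\Gamma$-limit. Indeed, its energy dominates $\mathcal F_\eps$. Moreover, the deformations built in Step 4 of Section \ref{sec:recovery} satisfy $|\nabla^2y|\le C\eps$, and the set used there to bound $J_y$ also contains $J_{\nabla y}$.
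\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Compactness and density}
We use the following results of {\sc Chambolle and Crismale} \cite[Theorem 1.1]{CC21}, \cite[Theorem 1.1]{CC19}, and of {\sc Cortesani and Toader} \cite[Theorem 3.1]{CT}.

\begin{theorem}[Compactness]\label{th:CC}
Let $p>1$ and $v_n\in GSBD^p(\Omega)$, with $\|e(v_n)\|_{L^p}+\Hd(J_{v_n})$ bounded. Along a subsequence, the set $A=\{|v_n|\to\infty\}$ has finite perimeter, and there is $v\in GSBD^p(\Omega)$ with $v_n\to v$ a.e.\ in $\Omega\setminus A$ and $e(v_n)\rightharpoonup e(v)$ in $L^1(\Omega\setminus A)$.
\end{theorem}

\begin{theorem}[Density]\label{th:dens}
{\rm (a)} For $v\in GSBD^2(\Omega)$ there exist $v_k\in SBV^2\cap L^\infty$ such that $v_k\to v$ in measure, $e(v_k)\to e(v)$ in $L^2$, $\Hd(J_{v_k}\triangle J_v)\to0$, and $v_k^\pm\to v^\pm$ in $\Hd$-measure on $J_v$.

{\rm (b)} Let $\tilde\Omega\supset\supset\Omega$ be a ball and $w\in SBV^2(\tilde\Omega;\R^m)\cap L^\infty$. There exist uniformly bounded $w_k$ with $w_k\to w$ in $L^1$ and $\nabla w_k\to\nabla w$ in $L^2$, with the following properties. The set $J_{w_k}$ coincides up to an $\Hd$-null set with the intersection $\Sigma_k$ of $\tilde\Omega$ with a finite union of closed $(d-1)$-simplices, and $w_k\in W^{2,\infty}(\tilde\Omega\setminus\Sigma_k)$. Moreover,
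$$\limsup_{k\to\infty}\int_{J_{w_k}\cap\overline\Omega}\gamma(x,w_k^+,w_k^-,\nu_{w_k})\,d\Hd\le\int_{J_w\cap\overline\Omega}\gamma(x,w^+,w^-,\nu_w)\,d\Hd$$
for every bounded upper semicontinuous $\gamma\ge0$ with $\gamma(x,a,b,\nu)=\gamma(x,b,a,-\nu)$.
\end{theorem}

\subsection{Rigid motions}
The next statement is a rescaled special case of \cite[Lemma 3.4]{FS}.

\begin{lemma}[Affine maps on large sets]\label{lem:affine}
Let $Q$ be a cube of side $r$ and $G\subset Q$ with $|G|\ge\frac12|Q|$. Then $r^2|F|^2\le C|G|^{-1}\int_G|Fx+b|^2\,dx$ for all $F\in\R^{d\times d}$ and $b\in\R^d$, where $C=C(d)$.
\end{lemma}

For a cube $Q$ we denote by $\lambda Q$ the concentric cube dilated by $\lambda$, and we set $Q^*=80\sqrt d\,Q$. The point of the following lemma is that the size of the jump set does not enter the bound on $|y-Rx-b|$. We defer the proof to Appendix \ref{app}.

\begin{lemma}[Rigidity for small jump sets]\label{lem:small}
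There exist $\eta,C>0$, depending only on $d$, with the following property. Let $Q$ be a cube of side $r$, $y\in GSBV^2(Q^*;\R^d)$, and $\delta>0$, and suppose that
$$\int_{Q^*}f_y^2\,dx\le\delta^2r^d,\qquad \delta^2+r^{1-d}\Hd(J_y)\le\eta .$$
Then there exist $R\in SO(d)$ and $b\in\R^d$ such that
\begin{align}
&|\{x\in3Q:|y(x)-Rx-b|>C\delta r\}|\le2^{-d-2}r^d,\label{eq:small1}\\
&\int_Q|\nabla y-R|^2\,dx\le C\delta^2r^d+Cr\,\Hd(J_y).\label{eq:small2}
\end{align}
\end{lemma}

\section{A piecewise rigid decomposition}\label{sec:dec}

Throughout this section $y=\id+\eps u\in GSBV^2(\Omega;\R^d)$ satisfies
\begin{equation}\label{eq:bound}
\eps^{-2}\int_\Omega f_y^2\,dx+\Hd(J_y)\le\Lambda .
\end{equation}
The constants depend only on $\Lambda$ and $\Omega$, and $\eps$ is small in terms of these.

\subsection{The decomposition}
We split $\Omega$ into a set on which $y$ can be linearized at the identity and a set on which $u$ varies rapidly.

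\begin{proposition}[Decomposition]\label{prop:dec}
There exists $U\subset\Omega$ with $\Hd(\partial^*U)\le C$ such that
\begin{align}
&\int_U|\nabla y-I|^2\,dx\le C\eps^{6/5},\label{eq:dec1}\\
&\int_{\Omega\setminus U}\frac{|\nabla u|+\eps^{-2/5}}{|u-z|+s}\,dx\le C\Big(1+\frac{\eps^{1/5}}s\Big)\qquad\text{for all }z\in\R^d,\ s>0.\label{eq:dec2}
\end{align}
\end{proposition}

\begin{proof}
Extend $y$ by the identity outside $\Omega$. The measure $\mu=\Hd\llcorner J_y+\eps^{-2}f_y^2\,dx$ then has mass at most $C$.

\emph{Step 1 (Good and bad cubes):} For $k=0,1,2$ let $r_k$ be the dyadic number in $[\eps^{2(k+1)/5},2\eps^{2(k+1)/5})$, and let $r_3$ be the one in $[\eps^2,2\eps^2)$. We consider the dyadic cubes $Q$ which meet $\Omega$ and have side $r\in[r_3,r_0]$. Set $\delta_Q^2=\eps^2+r^{-d}\int_{Q^*}f_y^2$. For each $r$,
\begin{equation}\label{eq:sumdelta}
\sum\nolimits_{Q\text{ of side }r}|Q|\,\delta_Q^2\le C\eps^2 .
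\end{equation}
Call $Q$ \emph{good} if $\mu(Q^*)\le\frac12\eta r^{d-1}$, and \emph{bad} otherwise. Since $r\ge\eps^2$, Lemma \ref{lem:small} applies to each good cube with $\delta=\delta_Q$ and provides a rotation $R_Q$. Suppose that $Q$ and $Q'$ are good, and that $Q'$ is either a child of $Q$ or a cube of the same size sharing a face with $Q$. By \eqref{eq:small1}, the two rigid motions differ by at most $Cr(\delta_Q+\delta_{Q'})$ on half of $Q'$. Lemma \ref{lem:affine} gives
\begin{equation}\label{eq:neigh}
|R_Q-R_{Q'}|\le C(\delta_Q+\delta_{Q'}).
\end{equation}

\emph{Step 2 (Three scales):} Let $k\in\{0,1,2\}$. Among the bad cubes with side in $[r_{k+1},r_k]$, select a subfamily such that the $Q^*$ are disjoint and the $3Q^*$ cover all these bad cubes. Let $S_k$ be the union of the selected $3Q^*$. The sides of the selected cubes satisfy $\sum r^{d-1}\le C\mu(\R^d)\le C$. Hence $S_k$ has perimeter at most $C$, and its $\sqrt d\,r_{k+1}$-neighborhood has volume at most $Cr_k$. We partition $\Omega$ into
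$$D_0=\Omega\setminus(S_0\cup S_1\cup S_2),\quad D_1=\Omega\cap S_0\setminus(S_1\cup S_2),\quad D_2=\Omega\cap S_1\setminus S_2,\quad D_3=\Omega\cap S_2 .$$
These sets have perimeter at most $C$, and $|D_3|\le C\eps^{6/5}$. For $k\le2$ let $\mathcal G_k$ be the family of cubes of side $r_k$ meeting $D_k$. Their total volume is at most $C\eps^{2k/5}$.

If $x\in D_k$ with $k\le2$, all cubes containing $x$ with side in $[r_3,r_k]$ are good. We apply \eqref{eq:small2} on the smallest one and \eqref{eq:neigh} along this chain, which has at most $C|\log\eps|$ members. By \eqref{eq:sumdelta} we obtain a function $h\ge0$ with
\begin{equation}\label{eq:h}
|\nabla y-R_Q|\le h\ \text{ on }Q\cap D_k\text{ for }Q\in\mathcal G_k,\qquad\int_\Omega h^2\,dx\le C\eps^2|\log\eps|^2 .
\end{equation}

\emph{Step 3 (Coarea formula for the rotations):} Let $k\le2$ and $T_k=\eps^{(3-k)/5}$. We sum over the pairs $Q,Q'\in\mathcal G_k$ sharing a face. By \eqref{eq:neigh}, \eqref{eq:sumdelta}, and the Cauchy--Schwarz inequality,
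$$\sum r_k^{d-1}|R_Q-R_{Q'}|\le Cr_k^{-1}\sum\nolimits_{Q\in\mathcal G_k}|Q|\delta_Q\le Cr_k^{-1}\eps^{k/5}\eps\le CT_k .$$
Cover $\R^{d\times d}$ by a cubic grid of mesh $T_k$, and group the cubes $Q\in\mathcal G_k$ according to the cell containing $R_Q$. Under a random translation of the grid, $R_Q$ and $R_{Q'}$ are separated with probability at most $d|R_Q-R_{Q'}|/T_k$. Thus, for some translation, the faces between different groups have total area at most $C$.

Intersecting the groups with $D_k$, we obtain a finite partition $(P_j)_j$ of $D_0\cup D_1\cup D_2$ and rotations $R_j$ such that
\begin{equation}\label{eq:pieces}
\sum\nolimits_j\Hd(\partial^*P_j)\le C,\qquad|\nabla y-R_j|\le dT_k+h\ \text{ on }P_j\subset D_k .
\end{equation}
Let $K\ge1$ be a dimensional constant, to be fixed in Step 4. Define $U$ as the union of $D_3$ and of all $P_j\subset D_k$ with $\|R_j-I\|\le KT_k$. We have $T_k^2|D_k|\le C\eps^{6/5}$ for $k\le2$, and $|\nabla y-I|\le f_y+C$ on $D_3$. Therefore \eqref{eq:dec1} follows from \eqref{eq:h} and \eqref{eq:pieces}.

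\emph{Step 4 (Proof of \eqref{eq:dec2}):} Let $P_j\subset D_k$ be one of the remaining components. Set $G=(R_j-I)/\eps$ and $\sigma=\|G\|$, so that $\sigma>KT_k/\eps\ge\eps^{-2/5}$. Since $h\le dT_k+h^2/T_k$, \eqref{eq:pieces} yields
$$|\nabla u-G|\le 2d\sigma/K+\tilde h\quad\text{on }P_j,\qquad\text{where }\tilde h=\eps^{-8/5}h^2 .$$
By \eqref{eq:h}, $\int\tilde h\le C\eps^{1/5}$. By the normal form of a rotation, there is a two-dimensional plane $\Pi$, invariant under $R_j$, on which $G=\sigma O$ for an isometry $O$ of $\Pi$. Let $\pi$ be the orthogonal projection onto $\Pi$, and define
$$w=O^{-1}\pi(u-z),\qquad m=(|w|^2+s^2)^{1/2},\qquad V=w/m .$$
Then $|V|\le1$ and $\nabla V=m^{-1}(\pi-V\otimes V)\big(\sigma\pi+O^{-1}\pi(\nabla u-G)\big)$. For $K$ large this implies
$$\operatorname{tr}\nabla V\ge\frac{\sigma-C|\nabla u-G|}m\ge\frac\sigma{2m}-\frac{C\tilde h}s\quad\text{on }P_j .$$
The distributional divergence of $\chi_{P_j}V\in SBV(\R^d;\R^d)$ has integral zero. Hence
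$$\int_{P_j}\frac\sigma m\,dx\le C\Hd(\partial^*P_j)+C\Hd(J_y\cap P_j^1)+\frac Cs\int_{P_j}\tilde h\,dx .$$
Finally, $m\le|u-z|+s$ and $|\nabla u|+\eps^{-2/5}\le C\sigma+\tilde h$ on $P_j$. Summation over $j$ concludes the proof.
\end{proof}

We will use \eqref{eq:dec1} together with the elementary inequality
\begin{equation}\label{eq:lin}
\eps|e(u)|\le Cf_y+C\min\{|\nabla y-I|^2,1\}.
\end{equation}

\subsection{Logarithmic cut-off functions}
For $N\ge1$ fix $\Phi_N\in C^1([0,\infty);[0,1])$ with $\Phi_N=1$ on $[0,e^{-2N}]$, $\Phi_N=0$ on $[e^{-N},\infty)$, and $|\Phi_N'(t)|\le2/(Nt)$. Constants which may depend on $N$ are denoted by $C_N$.

\begin{lemma}[Cut-off functions]\label{lem:log}
Let $z\in\R^d$ and $b=\Phi_N(|u-z|)$. For measurable $\omega:\Omega\to[0,1]$ and for $\varphi\in C^1_c(\Omega)$ we have
\begin{align}
\int_\Omega\omega|\nabla b|\,dx&\le\frac CN+C_N\big(\eps^{1/5}+\eps^{-2/5}\|\omega\|_{L^2}\big),\label{eq:log1}\\
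\Big|\int_\Omega\varphi\nabla b\,dx\Big|&\le\|\varphi\|_{C^1}\Big(\frac CN+C_N\big(\eps^{1/5}+\eps^{-1}\|f_y\|_{L^1}\big)\Big).\label{eq:log2}
\end{align}
\end{lemma}

\begin{proof}
Since $|\nabla b|\le4N^{-1}|\nabla u|/(|u-z|+e^{-2N})$, \eqref{eq:dec2} gives
\begin{equation}\label{eq:outside}
\int_{\Omega\setminus U}|\nabla b|\,dx\le C/N+C_N\eps^{1/5}.
\end{equation}
By \eqref{eq:dec1} we have $\|\nabla b\|_{L^2(U)}\le C_N\eps^{-2/5}$, and \eqref{eq:log1} follows.

It remains to estimate $\int_U\varphi\nabla b$. For $\xi\in S^{d-1}$ let $b_\xi=\Phi_N(|(u-z)\cdot\xi|)$. The derivative $\xi\cdot\nabla b_\xi$ involves only $\xi\cdot e(u)\xi$. Hence \eqref{eq:lin} and \eqref{eq:dec1} imply
\begin{equation}\label{eq:bxi}
\int_U|\xi\cdot\nabla b_\xi|\,dx\le C_N\big(\eps^{1/5}+\eps^{-1}\|f_y\|_{L^1}\big).
\end{equation}
Write $b-b_\xi=\Theta_\xi(u)$, where $\Theta_\xi(p)=\Phi_N(|p-z|)-\Phi_N(|(p-z)\cdot\xi|)$. The function $t\mapsto\Phi_N(e^t)$ has Lipschitz constant $2/N$. Therefore, for every $p\in\R^d$,
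\begin{equation}\label{eq:average}
\int_{S^{d-1}}|\Theta_\xi(p)|\,d\xi\le\frac2N\int_{S^{d-1}}\big|\log|\xi_1|\big|\,d\xi\le\frac CN .
\end{equation}
The distributional derivative of $\varphi\chi_U\Theta_\xi(u)\in SBV$ has integral zero, and so
$$\Big|\int_U\varphi\,\xi\cdot\nabla(b-b_\xi)\,dx\Big|\le\|\varphi\|_{C^1}\Big(\int_U|\Theta_\xi(u)|\,dx+\int_{\Omega\cap(J_u\cup\partial^*U)}\big(|\Theta_\xi(u^+)|+|\Theta_\xi(u^-)|\big)\,d\Hd\Big).$$
By \eqref{eq:average} and Fubini's theorem, the integral of the right-hand side over $\xi$ is at most $C\|\varphi\|_{C^1}/N$. We combine this with \eqref{eq:bxi}, with the inequality $|p|\le C\int_{S^{d-1}}|\xi\cdot p|\,d\xi$ for $p=\int_U\varphi\nabla b$, and with \eqref{eq:outside}. This gives \eqref{eq:log2}.
\end{proof}

\section{The cell problem}\label{sec:cell}

We now prove the lower bound at a flat interface. It is convenient to set $g(\infty,\nu)=1$.

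\begin{proposition}[Cell problem]\label{prop:cell}
Let $B$ be the unit ball, $\nu\in S^{d-1}$, and $\zeta\in\overline{\R}{}^d\setminus\{0\}$. Let $\eps_n\to0$ and $y_n=\id+\eps_nu_n\in\mathcal A(B)$, with $\eps_n^{-2}\int_Bf_{y_n}^2\to0$. Suppose that $u_n\to\zeta$ on $B\cap\{x\cdot\nu>0\}$ and $u_n\to0$ on $B\cap\{x\cdot\nu<0\}$. Then
$$\liminf_{n\to\infty}\Hd(J_{y_n})\ge\omega_{d-1}\,g(\zeta,\nu).$$
\end{proposition}

\begin{proof}
We may assume that $\Hd(J_{y_n})$ converges to a finite limit, so that \eqref{eq:bound} holds on $B$. We drop the index $n$ and write $J=J_y$, with normal $\nu_J$. Note that $\|f_y\|_{L^1}=o(\eps)$. Fix $\varphi\in C_c^1(B;[0,1])$ and set $M=\int_{\nu^\perp}\varphi\,d\Hd$. The symbol $O_N$ stands for any quantity whose modulus has upper limit at most $C/N$ as $n\to\infty$. Here $C$ may depend on $\varphi$, $\zeta$, and $\Lambda$, but not on $N$.

\emph{Step 1 (Flux identities):} The function $b=\Phi_N(|u|)$ converges in $L^1(B)$ to $\chi_{\{x\cdot\nu<0\}}$. Integration by parts and \eqref{eq:log2} give
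\begin{equation}\label{eq:fluxb}
\int_J\varphi\,[b]\,\nu_J\,d\Hd=-M\nu+O_N .
\end{equation}
Since $|[b]|\le1$, we get $\lim\Hd(J)\ge M$. Letting $\varphi\uparrow1$, this proves the claim if $\zeta=\infty$ or $\zeta\cdot\nu\ge0$.

From now on let $\zeta\in\R^d$ with $\zeta\cdot\nu<0$. Set $e=-\zeta/|\zeta|$ and write $\nu=\cos\theta\,\tau+\sin\theta\,e$ with a unit vector $\tau\perp e$. Take $N$ so large that $2e^{-N}<|\zeta|$, and define
$$a=\Phi_N(|u-\zeta|),\qquad\varrho=1-a-b .$$
Then $ab=0$ and $0\le\varrho\le1$. The functions $a$ and $b$ describe the two lips, and $\varrho$ describes all other material. Arguing as for \eqref{eq:fluxb}, we find
\begin{equation}\label{eq:fluxa}
\int_J\varphi\,[a]\,\nu_J\,d\Hd=M\nu+O_N,\qquad\int_J\varphi\,[\varrho]\,\nu_J\,d\Hd=O_N .
\end{equation}

\emph{Step 2 (The lips do not overlap):} Let $\ell=\eps|\zeta|$ and $\psi(x)=\min\{a(x+\ell e),b(x)\}$. We claim that
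\begin{equation}\label{eq:overlap}
\mathcal I:=\int\varphi\psi^2\,dx\le Ce^{-N}\eps+o(\eps).
\end{equation}
Let $S=\{\varphi\psi^2>s\}$ for some $s\in(0,1)$ such that $S$ has finite perimeter, and let $\rho=e^{-N}\eps$. The sets $S$ and $S+\ell e$ are disjoint, because $b>0$ on the first and $a>0$ on the second. Since $\ell e=-\eps\zeta$, we have
$$|y(x)-x|\le\rho,\qquad|y(x+\ell e)-x|\le\rho\qquad\text{for }x\in S .$$
Let $k(p)=|S\cap B_\rho(p)|/|B_\rho|$, so that $\int k=|S|$. If $|p-x|\le\rho$, then $k(p)\ge1-|B_{2\rho}(x)\setminus S|/|B_\rho|$. The usual estimate for translations of $\chi_S$ gives
$$\int_S\frac{|B_{2\rho}(x)\setminus S|}{|B_\rho|}\,dx\le C\rho\,\Hd(\partial^*S).$$
Moreover, $\det\nabla y\ge1-Cf_y$, as the determinant is positive. Thus \eqref{eq:CN} yields
$$|S|\ge\int_{S\cup(S+\ell e)}k(y)\det\nabla y\,dx\ge2|S|-C\rho\,\Hd(\partial^*S)-C\|f_y\|_{L^1}.$$
Integrating in $s$ and using the coarea formula, we obtain
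$$\mathcal I\le C\rho\,|D(\varphi\psi^2)|(\R^d)+o(\eps).$$
The jump part of $D(\varphi\psi^2)$ and the term containing $\nabla\varphi$ have bounded mass. To the remaining term we apply \eqref{eq:log1}, with $\omega=\varphi\psi$ for $b$ and with its translate for $a$. This gives $|D(\varphi\psi^2)|(\R^d)\le C+o(1)+C_N\eps^{-2/5}\mathcal I^{1/2}$. Hence
$$\mathcal I\le Ce^{-N}\eps+C_N\eps^{3/5}\mathcal I^{1/2}+o(\eps),$$
and \eqref{eq:overlap} follows from Young's inequality.

\emph{Step 3 (A third phase separates the lips):} We show that
\begin{equation}\label{eq:third}
\int_J\varphi\,|[\varrho]|\,|\nu_J\cdot e|\,d\Hd\ge2M\sin\theta+O_N .
\end{equation}
Let $A$ be the set of $x\in\operatorname{supp}\varphi$ such that the segment $[x,x+\ell e]$ meets $J$. Then $|A|\le\ell\,\Hd(J)$. By slicing, for $w\in\{a,\varrho\}$ and a.e.\ $x\in\operatorname{supp}\varphi$,
\begin{equation}\label{eq:slice}
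w(x+\ell e)-w(x)=\int_0^\ell e\cdot\nabla w(x+te)\,dt+\sum_{z\in J\cap[x,x+\ell e]}[w](z)\operatorname{sign}(\nu_J(z)\cdot e).
\end{equation}
We will multiply such expressions by $\varphi/\ell$ and integrate over $A$. The first term on the right then contributes $O_N$, even in absolute value, by \eqref{eq:log1} with $\omega=\chi_{A+te}$. For the second term we use that, by the area formula and the uniform continuity of $\varphi$,
$$\frac1\ell\int_A\varphi(x)\sum_{z\in J\cap[x,x+\ell e]}q(z)\,dx=\int_J\varphi\,q\,|\nu_J\cdot e|\,d\Hd+o(1)$$
whenever $|q|\le1$. Together with \eqref{eq:fluxa}, this gives
\begin{align}
\frac1\ell\int_A\varphi(x)\big(a(x+\ell e)-a(x)\big)\,dx&=M\sin\theta+O_N,\label{eq:t1}\\
\frac1\ell\int_A\varphi(x)\big(\varrho(x)-\varrho(x+\ell e)\big)_+\,dx&\le\int_J\varphi\,\big([\varrho]\,\nu_J\cdot e\big)_-\,d\Hd+O_N.\label{eq:t2}
\end{align}
Next, we observe the pointwise inequality
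\begin{equation}\label{eq:t3}
a(x+\ell e)-a(x)\le\big(\varrho(x)-\varrho(x+\ell e)\big)_++\psi(x).
\end{equation}
It is trivial if $a(x+\ell e)=0$. Otherwise $b(x+\ell e)=0$. If also $b(x)=0$, the left-hand side equals $\varrho(x)-\varrho(x+\ell e)$. If $b(x)>0$, then $a(x)=0$, and \eqref{eq:t3} is the identity $t=(t-t')_++\min\{t,t'\}$ for $t=a(x+\ell e)$ and $t'=b(x)$.

By \eqref{eq:overlap}, $\ell^{-1}\int_A\varphi\psi\le\ell^{-1}|A|^{1/2}\mathcal I^{1/2}=O_N$. Hence \eqref{eq:t1}--\eqref{eq:t3} imply
$$\int_J\varphi\,\big([\varrho]\,\nu_J\cdot e\big)_-\,d\Hd\ge M\sin\theta+O_N .$$
By the second identity in \eqref{eq:fluxa}, the positive part satisfies the same bound. This proves \eqref{eq:third}.

\emph{Step 4 (Calibration):} Let $\phi\in[0,\pi/6]$. We claim that, $\Hd$-a.e.\ on $J$,
\begin{equation}\label{eq:cal}
\cos\phi\,|[\varrho]|\,|\nu_J\cdot e|+\sin\phi\,|[a-b]|\,|\nu_J\cdot\tau|\le1 .
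\end{equation}
Note that $\varrho=1-|a-b|$. If the two traces of $a-b$ have the same sign, then $|[\varrho]|=|[a-b]|\le1$, and \eqref{eq:cal} follows from $e\perp\tau$. If they have opposite signs and moduli $t,t'\in[0,1]$, then $|[\varrho]|=|t-t'|$ and $|[a-b]|=t+t'$. The left-hand side of \eqref{eq:cal} is convex in $(t,t')$, so it suffices to check the corners of $[0,1]^2$. The only new case is $t=t'=1$, where the value is at most $2\sin\phi\le1$.

We multiply \eqref{eq:cal} by $\varphi$ and integrate over $J$. By \eqref{eq:fluxb}, \eqref{eq:fluxa}, and \eqref{eq:third},
$$\Hd(J)\ge2M(\cos\phi\sin\theta+\sin\phi\cos\theta)+O_N=2M\sin(\theta+\phi)+O_N .$$
Now let $n\to\infty$, then $N\to\infty$, and then $\varphi\uparrow1$. Since $\max_{0\le\phi\le\pi/6}2\sin(\theta+\phi)=g(\zeta,\nu)$, the proof is complete.
\end{proof}

\section{Compactness and lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm (i),(ii)}]
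For (ii) we may pass to a subsequence along which the energies converge to the lower limit, and we may assume that this limit is finite. Thus, in both cases, $y_n=\id+\eps_nu_n$ satisfies \eqref{eq:bound} by (${\rm H_2}$). We pass to further subsequences without relabeling. In particular, we assume that the measures
$$\mu_n=\eps_n^{-2}W(\nabla y_n)\,dx+\Hd\llcorner J_{y_n}$$
converge weakly* in $\Omega$ to a finite measure $\mu$.

\emph{Step 1 (Compactness):} Let $U_n$ be given by Proposition \ref{prop:dec}. We may assume that $\chi_{U_n}\to\chi_U$ a.e., where $U$ has finite perimeter. By \eqref{eq:dec2},
$$|\{|u_n|\le L\}\setminus U_n|\le C(L+1)\eps_n^{2/5}\qquad\text{for all }L>0 .$$
So $u_n\to\infty$ on $\Omega\setminus U$. The functions $v_n=u_n\chi_{U_n}$ have jump sets of bounded measure, and $e(v_n)$ is bounded in $L^{6/5}$ by \eqref{eq:lin} and \eqref{eq:dec1}. Let $A$ and $v$ be given by Theorem \ref{th:CC}, and let $E=A\cup(\Omega\setminus U)$. Define $u=v$ on $\Omega\setminus E$ and $u=\infty$ on $E$. Then $u_n\to u$, the set $E$ has finite perimeter, and $\bar u\in GSBD^{6/5}(\Omega)$.

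\emph{Step 2 (Bulk energy):} Let $Y_n=((\nabla y_n^T\nabla y_n)^{1/2}-I)/\eps_n$. Since $\det\nabla y_n>0$, we have $|Y_n|=f_{y_n}/\eps_n$ and $W(\nabla y_n)=W(I+\eps_nY_n)$. In particular, $Y_n$ is bounded in $L^2$. Moreover, $|Y_n-e(u_n)|\le C|\nabla y_n-I|^2/\eps_n$, so that $\chi_{U_n}Y_n-e(v_n)\to0$ in $L^1$ by \eqref{eq:dec1}. It follows that $Y_n\rightharpoonup e(\bar u)$ in $L^2(\Omega\setminus E)$. Thus $u\in X$, which proves (i).

The same weak convergence holds for $\tilde Y_n=Y_n\chi_{\{|Y_n|\le\eps_n^{-1/2}\}}$. By Taylor expansion, $\eps_n^{-2}W(\nabla y_n)\ge\frac12\mathcal Q(\tilde Y_n)-o(1)|\tilde Y_n|^2$. As $\mathcal Q$ is convex, we conclude that
\begin{equation}\label{eq:bulk}
\mu\ge\tfrac12\mathcal Q(e(\bar u))\,\chi_{\Omega\setminus E}\,dx .
\end{equation}

\emph{Step 3 (Surface energy):} Let $\Gamma=(J_{\bar u}\cap E^0)\cup(\partial^*E\cap\Omega)$. At $\Hd$-a.e.\ $x_0\in\Gamma$, the density of $\mu$ with respect to $\Hd\llcorner\Gamma$ is finite and equals
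$$\vartheta=\lim_{\rho\to0}\frac{\mu(B_\rho(x_0))}{\omega_{d-1}\rho^{d-1}} .$$
At almost every such point $u$ has one-sided limits $u^-\in\R^d$ and $u^+\in\overline{\R}{}^d$ with respect to a normal $\nu$, where $u^+=\infty$ exactly if $x_0\in\partial^*E$. Let $\zeta=u^+-u^-$.

Choose $\rho_j\to0$ with $\mu(\partial B_{\rho_j}(x_0))=0$. For indices $n=n(j)$ set $\tilde\eps_j=\eps_n/\rho_j$ and
$$\tilde u_j(x)=u_n(x_0+\rho_jx)-u^-,\qquad\tilde y_j=\id+\tilde\eps_j\tilde u_j .$$
Then $\tilde y_j\in\mathcal A(B)$, since it arises from $y_n$ by translations and dilations. If $n(j)$ grows fast enough, then $\tilde\eps_j\to0$, the functions $\tilde u_j$ converge to $\zeta$ and $0$ on the two half balls, and $\rho_j^{1-d}\mu_n(B_{\rho_j}(x_0))\to\omega_{d-1}\vartheta$. By scaling,
$$\tilde\eps_j^{-2}\int_Bf_{\tilde y_j}^2\,dx\le C\rho_j^{2-d}\mu_n(B_{\rho_j}(x_0))\to0,\qquad\limsup_{j\to\infty}\Hd(J_{\tilde y_j})\le\omega_{d-1}\vartheta .$$
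Proposition \ref{prop:cell} gives $\vartheta\ge g(\zeta,\nu)$. This lower bound for $\mu$ and the one in \eqref{eq:bulk} are mutually singular. Hence $\liminf_n\mathcal F_{\eps_n}(u_n)\ge\mu(\Omega)\ge\mathcal F(u)$.
\end{proof}

\section{Upper bound and convergence of minima}\label{sec:upper}

\subsection{Recovery sequences}\label{sec:recovery}
Let $\mathcal F''$ be the $\Gamma$-upper limit of $(\mathcal F_{\eps_n})_n$. It is lower semicontinuous. In this section we set $g(0,\nu)=2$, which makes $g$ upper semicontinuous on $\R^d\times S^{d-1}$.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm (iii)}]
In view of (ii), it suffices to show $\mathcal F''(u)\le\mathcal F(u)$ for $u\in X$. Let $E=E_u$.

\emph{Step 1 (Reduction to $SBV^2\cap L^\infty$):} Approximate $\bar u$ as in Theorem \ref{th:dens}(a), and redefine the approximating functions to be $\infty$ on $E$. Their energies converge to $\mathcal F(u)$, because $g$ is bounded and is continuous for $\zeta\ne0$. We may therefore assume that $\bar u\in SBV^2\cap L^\infty$.

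\emph{Step 2 (Reduction to polyhedral cracks):} By reflection across $\partial\Omega$, extend $w=(\bar u,\chi_E)$ to a bounded $SBV^2$ function on a ball $\tilde\Omega\supset\supset\Omega$, with $\Hd(J_w\cap\partial\Omega)=0$. For $(p,s),(p',s')\in\R^d\times\R$ let
$$\gamma\big(x,(p,s),(p',s'),\nu\big)=\begin{cases}2&\text{if }x\in\partial\Omega,\\1&\text{if }x\notin\partial\Omega\text{ and }\max\{s,s'\}>2/3,\\g(p-p',\nu)&\text{otherwise.}\end{cases}$$
This function is upper semicontinuous, and its integral over $J_w\cap\overline\Omega$ is the surface part of $\mathcal F(u)$. Let $w_k=(v_k,\chi_k)$ and $\Sigma_k$ be given by Theorem \ref{th:dens}(b). Since $\nabla\chi_k\to0$ in $L^1(\Omega)$, the coarea formula provides $\lambda_k\in(1/3,2/3)$ such that $E_k=\Omega\cap\{\chi_k>\lambda_k\}$ has finite perimeter and
$$\Hd(\partial^*E_k\cap\Omega\setminus\Sigma_k)\to0,\qquad\Hd(\Sigma_k\cap\{\chi_k^\pm=\lambda_k\})=0 .$$
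Let $u_k=v_k$ on $\Omega\setminus E_k$ and $u_k=\infty$ on $E_k$. Then $u_k\to u$. It is thus enough to prove, for fixed $k$, that
\begin{equation}\label{eq:goal}
\mathcal F''(u_k)\le\int_\Omega\tfrac12\mathcal Q(e(v_k))\,dx+\int_{\Sigma_k\cap\overline\Omega}\gamma\,d\Hd+\Hd(\partial^*E_k\cap\Omega\setminus\Sigma_k),
\end{equation}
where $\gamma$ is evaluated at the traces of $w_k$. We write $v$, $\Sigma$, and $E'$ for $v_k$, $\Sigma_k$, and $E_k$.

Call a point of $\Sigma\cap\Omega$ \emph{flat} if $\Sigma$ coincides with a hyperplane near it. This holds for $\Hd$-a.e.\ point. Call a flat point \emph{free} if $[v]\cdot\nu>0$ there, or if one of the two sides is locally contained in $E'$. The free points form a relatively open set. Let $\kappa=1$ at free points and $\kappa=2$ on the rest of $\Sigma$. By the choice of $\lambda_k$, we have $\kappa\le\gamma$ $\Hd$-a.e., except on the set $\Sigma_*$ of flat points at which
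$$[v]\ne0,\qquad[v]\cdot\nu\le0,\qquad\theta<\pi/3,\qquad\max\{\chi_k^+,\chi_k^-\}<\lambda_k .$$
On $\Sigma_*$ we have $\gamma=g([v],\nu)$, and a neighborhood of $\Sigma_*$ is essentially disjoint from $E'$.

\emph{Step 3 (Sawtooth cracks):} Let $\delta>0$ and $x_0\in\Sigma_*$. Put $\zeta=[v](x_0)$ and $e=-\zeta/|\zeta|$, and write $\nu=\cos\theta\,\tau+\sin\theta\,e$ as before. For small $t>0$ let
$$\nu_1=\cos t\,\tau-\sin t\,e,\qquad\nu_2=\tfrac12\tau+\tfrac{\sqrt3}2e .$$
Then $\zeta\cdot\nu_1>0$, $\nu_i\cdot\nu>0$, and $\nu=\alpha_1\nu_1+\alpha_2\nu_2$ with $\alpha_i>0$. As $t\to0$, we have $\alpha_1\to\cos\theta-\sin\theta/\sqrt3$ and $\alpha_2\to2\sin\theta/\sqrt3$. Hence we can fix $t$ with $\alpha_1+2\alpha_2<g(\zeta,\nu)+\delta$. On every sufficiently small closed $(d-1)$-cube $q\subset\Sigma$ centered at $x_0$, continuity gives
$$[v]\cdot\nu_1>0,\qquad\alpha_1+2\alpha_2<\gamma+\delta .$$
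By Vitali's theorem, finitely many disjoint cubes of this kind cover $\Sigma_*$ up to a set of measure $\delta$.

Over each such $q$, take a nonnegative periodic sawtooth function, with minimum zero, whose graph has the normals $\nu_1$ and $\nu_2$. Per unit base area, the two kinds of facets have areas $\alpha_1$ and $\alpha_2$. We replace $q$ by the graph of the minimum of this function and the distance from the relative boundary of $q$. As the period tends to zero, the height of the graph and the area affected by taking the minimum tend to zero. Between $q$ and the graph we redefine
$$v(x'+s\nu)=3v(x'-s\nu)-2v(x'-2s\nu),\qquad x'\in q .$$
The new $v$ is of class $W^{2,\infty}$ outside the new polyhedral set $\Sigma$, with bounds independent of the period. For small periods, the interior points of the facets with normal $\nu_1$ are free. We have thus changed $v$ on a set of arbitrarily small volume, with an arbitrarily small change of the bulk energy, and the new crack satisfies
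$$\int_{\Sigma\cap\overline\Omega}\kappa\,d\Hd\le\int_{\Sigma_k\cap\overline\Omega}\gamma\,d\Hd+C\delta .$$
By lower semicontinuity of $\mathcal F''$, it remains to prove \eqref{eq:goal} for the new $v$ and $\Sigma$, with $\kappa$ in place of $\gamma$.

\emph{Step 4 (Removal of a thin layer):} Let $\Sigma_1$ be a compact polyhedral set of free points which contains all of them up to measure $\delta$. Let $Z$ be the closure of $\Sigma\setminus\Sigma_1$, and let $L=2\|v\|_\infty+1$. Set $Z_\eps=\{\dist(\cdot,Z)<L\eps\}$, fix $\xi\in\R^d$ with $|\xi|>\operatorname{diam}\Omega+L$, and define
$$y_\eps(x)=\begin{cases}x+\eps v(x)&\text{for }x\in\Omega\setminus(E'\cup Z_\eps),\\x+\xi&\text{for }x\in\Omega\cap(E'\cup Z_\eps).\end{cases}$$
For small $\eps$ we have $\det\nabla y_\eps>0$, and the images of the two sets are disjoint.

Suppose that two different points $x,x'\in\Omega\setminus(E'\cup Z_\eps\cup\Sigma)$ have the same image. Then $|x-x'|<L\eps$, so the segment $[x,x']$ does not meet $Z$. It must meet $\Sigma$, since otherwise $|x-x'|=\eps|v(x)-v(x')|\le C\eps|x-x'|$. Hence it meets $\Sigma_1$ at some point $z$. As $\Sigma_1$ is compact, for small $\eps$ the set $\Sigma$ is flat in $B_{L\eps}(z)$, and $x$, $x'$ lie on opposite sides of it. Neither side is contained in $E'$, so $[v](z)\cdot\nu\ge c$ for a constant $c>0$ independent of $z$ and $\eps$. If $x$ is on the side into which $\nu$ points, then
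$$(y_\eps(x)-y_\eps(x'))\cdot\nu\ge\eps\big([v](z)\cdot\nu-C\eps\big)>0,$$
a contradiction. Therefore $y_\eps\in\mathcal A(\Omega)$.

The displacements $(y_\eps-\id)/\eps$ converge to $v$ on $\Omega\setminus E'$ and to $\infty$ on $E'$. By (${\rm H_3}$), the upper limit of the bulk energies is at most $\int_\Omega\frac12\mathcal Q(e(v))$. Up to a null set, $J_{y_\eps}$ is contained in
$$\Sigma_1\cup(\partial Z_\eps\cap\Omega)\cup(\partial^*E'\cap\Omega\setminus\Sigma).$$
Since $Z$ is polyhedral, $\limsup_{\eps\to0}\Hd(\partial Z_\eps\cap\Omega)\le2\Hd(Z\cap\overline\Omega)$. Letting $\delta\to0$ concludes the proof.
\end{proof}

\subsection{Boundary data}
We finally adapt the construction to a clamped body.

\begin{proof}[Proof of Corollary \ref{cor:min}]
The infima are bounded, since $\id+\eps u_0\in\mathcal A(\Omega)$ for small $\eps$. The boundary condition is closed under convergence in measure. By Theorem \ref{th:main}(i),(ii), we only have to find recovery sequences which satisfy it.

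Let $u\in X$ with $u=u_0$ outside $\Omega_0$. We extend $u-u_0$ by zero and replace $u$ by $u_0(x)+(u-u_0)(x/\lambda)$. The energies converge as $\lambda\uparrow1$. So we may assume that $u=u_0$ outside a compact set $K\subset\Omega_0$.

In Step 1 above, we apply Theorem \ref{th:dens}(a) to $\bar u-u_0\chi_{\Omega\setminus E}$ and obtain functions $z_k$. Choose $\varphi\in C_c^\infty(\Omega_0;[0,1])$ with $\varphi=1$ near $K$, and cover $\operatorname{supp}\nabla\varphi$ by finitely many balls $B'\subset\subset\Omega\setminus K$. On each of them, $z_k\to0$ in measure, $e(z_k)\to0$ in $L^2$, and $\Hd(J_{z_k}\cap B')\to0$. The Korn--Poincar\'e inequality of \cite{CCS} provides sets $G_k\subset B'$ and infinitesimal rigid motions $a_k$ with
$$\Hd(\partial^*G_k)\le C\Hd(J_{z_k}\cap B'),\qquad\|z_k-a_k\|_{L^2(B'\setminus G_k)}\le C\|e(z_k)\|_{L^2(B')}.$$
Then $|G_k|\to0$, and $a_k\to0$ by Lemma \ref{lem:affine} and the convergence in measure. We set $z_k=0$ on all these sets $G_k$ and use $u_0+\varphi z_k$ as approximation outside $E$. The energies still converge. Thus we may assume that $\bar u\in SBV^2\cap L^\infty$, after enlarging $K$ within $\Omega_0$.

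In Step 2, choose $\varphi$ in the same way for the new $K$. We set $\gamma=2$ on the closure of $\Omega\cap\{\varphi<1\}$, where $w$ does not jump, and replace $(v_k,\chi_k)$ by $(\varphi v_k+(1-\varphi)u_0,\varphi\chi_k)$. The convergences are preserved because $w_k$ is uniformly bounded. After a fine subdivision, we discard the simplices of $\Sigma_k$ which do not meet $\operatorname{supp}\varphi$. Then $\Sigma_k$ and $E_k$ lie in a compact subset of $\Omega_0$, and Steps 3 and 4 produce deformations equal to $\id+\eps u_0$ outside $\Omega_0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:small}}\label{app}

The argument compares lengths of segments in the reference and in the deformed configuration, with the degree replacing invertibility. This strategy is due to {\sc Conti and Schweizer} \cite{CS} and {\sc Jerrard and Lorent} \cite{JL}, who used it for multiwell energies. The use of medians in Step 1 follows \cite{DCL}.

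\begin{proof}
By scaling, $Q$ is the unit cube centered at the origin. Let $B$ be the centered ball of radius $\rho=2\sqrt d$, so that $3Q\subset B$ and $20B\subset Q^*$. Write $H=\Hd(J_y)$. All constants depend only on $d$, and $\eta$ is chosen last.

\emph{Step 1 (Lipschitz truncation):} For a small constant $\eta_1$, let $A_1$ be the set of $x\in4B$ such that $\Hd(J_y\cap B_s(x))>\eta_1s^{d-1}$ for some $s\le16\rho$. By Vitali's lemma, $A_1$ is contained in a union $O$ of balls with centers in $4B$ and radii $s_i$ satisfying $\sum s_i^{d-1}\le CH$. In particular, $|O|\le CH$. Let $A_2$ be the set of $x\in4B$ such that the mean of $|\nabla y|$ on $B_s(x)$ exceeds $4\sqrt d$ for some $s\le16\rho$. Since $|\nabla y|\le2f_y^2$ where $|\nabla y|>2\sqrt d$, the maximal inequality gives $|A_2|\le C\delta^2$.

Let $x\in4B\setminus(A_1\cup A_2)$ and $s\le16\rho$, and let $m$ be a median of a component $y_i$ on $B_s(x)$. By the coarea formula and the relative isoperimetric inequality, for $T>0$,
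$$|\{|y_i-m|>Ts\}\cap B_s(x)|\le C\big(\eta_1s^{d-1}+s^{d-1}/T\big)^{d/(d-1)}.$$
For $\eta_1$ small and $T$ large this is at most $4^{-d-1}|B_s|$. Hence the medians on $B_s(x)$ and $B_{s/2}(x)$ differ by at most $Cs$. The same holds for the medians on $B_s(x)$ and $B_s(x')$, if $x'$ is another such point and $s=2|x-x'|$. Summing over dyadic radii shows that $y$ is $C$-Lipschitz on $4B\setminus(A_1\cup A_2)$, up to a null set. Let $v_0$ be a $C$-Lipschitz extension to $\R^d$.

We approximate $v_0$ by a piecewise affine, $C$-Lipschitz map $v$ such that $\|v-v_0\|_{L^\infty(4B)}+\|\nabla v-\nabla v_0\|_{L^2(4B)}\le\delta$ and $\det\nabla v\ne0$ on each simplex. Then
\begin{equation}\label{eq:fv}
\int_{4B\setminus O}f_v^2\,dx\le C\delta^2,\qquad\int_{4B}f_v^2\,dx\le C(\delta^2+H).
\end{equation}
By the rigidity estimate of \cite{FJM}, after composing $y$ and $v$ with a rigid motion we have
\begin{equation}\label{eq:FJM}
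\|v-\id\|_{H^1(4B)}^2\le C(\delta^2+H).
\end{equation}
As $v$ is Lipschitz, $\|v-\id\|_{L^\infty(4B)}$ tends to zero with $\eta$. So we may assume that $v(B)\subset2B$, that $4B\cap v^{-1}(2B)\subset3B$, and that $v|_{4B}$ has degree one at each point of $2B$.

\emph{Step 2 (A substitute for the inverse):} For a.e.\ $p\in2B$ set
$$w(p)=\sum_{x\in4B,\ v(x)=p}x\,\operatorname{sign}\det\nabla v(x).$$
For $\varphi\in C_c^\infty(2B)$, the area formula and $\operatorname{div}\operatorname{cof}\nabla v=0$ give
$$\int w_k\,\partial_i\varphi\,dp=\int_{4B}x_k\,(\partial_i\varphi)(v)\det\nabla v\,dx=-\int_{4B}\varphi(v)(\operatorname{cof}\nabla v)_{ik}\,dx .$$
Thus $w$ is Lipschitz, and $\nabla w(p)$ is the sum of $(\operatorname{cof}\nabla v)^T/|\det\nabla v|$ over the preimages of $p$. We have $\|\operatorname{cof}\nabla v\|\le\det\nabla v+Cf_v$, and the degree is one. Therefore
$$\|\nabla w(p)\|\le1+\tilde f(p),\qquad\tilde f(p)=C\sum_{x\in4B,\ v(x)=p}\frac{f_v(x)}{|\det\nabla v(x)|}.$$
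The set $v(O)$ is contained in a union $O'$ of balls of radii $Cs_i$. By the area formula and \eqref{eq:fv}, $\int_{2B\setminus O'}\tilde f\le C\delta$.

Let $G_0$ be the set of $x\in B$ such that $\det\nabla v(x)>1/2$ and $v(x)$ has no other preimage in $4B$. Then $w\circ v=\id$ a.e.\ on $G_0$. If $n(p)$ denotes the number of preimages of $p$ in $4B$, then
$$\int_{2B}(n-1)\,dp=\int_{4B\cap v^{-1}(2B)}\big(|\det\nabla v|-\det\nabla v\big)\,dx\le C\int_{4B}f_v^2\,dx .$$
Since $n\le2(n-1)$ where $n\ge2$, the area formula gives $|B\setminus G_0|\le C(\delta^2+H)$.

\emph{Step 3 (Most distances are preserved):} We use two consequences of Fubini's theorem for pairs of points in $2B$. The pairs whose segment meets a given ball of radius $s$ have measure at most $Cs^{d-1}$. The integral over all pairs of the line integral of a function $k\ge0$ along the segment is at most $C\int_{2B}k$.

Let $\sigma>0$ be a small dimensional constant, to be fixed in Step 4. We apply these facts to $O$ and $f_v\chi_{2B\setminus O}$, and to $O'$ and $\tilde f\chi_{2B\setminus O'}$. By Chebyshev's inequality, if $\eta$ is small, then
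$$|v(x)-v(x')|\le|x-x'|+C\delta,\qquad|w(p)-w(p')|\le|p-p'|+C\delta$$
hold outside sets of pairs of measure $\sigma/10$. On $G_0$ the map $v$ is injective with Jacobian at least $1/2$, so we can pull the second inequality back to $G_0\times G_0$. We obtain
\begin{equation}\label{eq:pairs}
\big||v(x)-v(x')|-|x-x'|\big|\le C\delta
\end{equation}
for all $(x,x')\in B\times B$ outside a set of measure $\sigma$.

\emph{Step 4 (Conclusion):} Fix small balls around the vertices of a nondegenerate simplex in $B$. If $\sigma$ is small, we can choose one point $x_i$ in each of them, $i=0,\dots,d$, such that \eqref{eq:pairs} holds for all pairs $(x_i,x_j)$, and holds for $(x_i,x)$ for all $x\in B$ outside a set of measure $\sqrt\sigma$. By polarization, the affine map which agrees with $v$ at the $x_i$ has a gradient $F$ with $|F^TF-I|\le C\delta$. Its determinant is positive because $v$ is uniformly close to the identity. Hence there is a rigid motion $\iota(x)=Rx+b$ with $|v(x_i)-\iota(x_i)|\le C\delta$ for all $i$.

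Suppose that \eqref{eq:pairs} holds for $(x_i,x)$ for all $i$, and set $z=\iota^{-1}(v(x))$. Then $\big||z-x_i|^2-|x-x_i|^2\big|\le C\delta$. Subtracting the relation for $i=0$ from the others gives $|(z-x)\cdot(x_i-x_0)|\le C\delta$, and so $|v(x)-\iota(x)|\le C\delta$. Consequently $|y-\iota|\le C\delta$ on $B$ outside a set of measure $(d+1)\sqrt\sigma+C\eta$. This proves \eqref{eq:small1} for $\sigma$ and $\eta$ small.

Lemma \ref{lem:affine} and \eqref{eq:FJM} now give $|R-I|^2\le C(\delta^2+H)$. We have $\nabla y=\nabla v_0$ a.e.\ outside $A_1\cup A_2$, whereas $|\nabla y-R|\le f_y+C$ on $A_1\cup A_2$, a set of measure at most $C(\delta^2+H)$. Together with \eqref{eq:FJM}, this yields \eqref{eq:small2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} S.~Almi, E.~Davoli, M.~Friedrich, \emph{Non-interpenetration conditions in the passage from nonlinear to linearized Griffith fracture}, J. Math. Pures Appl. 175 (2023). arXiv:2204.10622.

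\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022), 1179--1216.

\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, \emph{Approximation of a brittle fracture energy with a constraint of non-interpenetration}, Arch. Ration. Mech. Anal. 228 (2018), 867--889.

\bibitem{CC19} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019), 1329--1378.

\bibitem{CC21} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021), 701--719.

\bibitem{CN} P.~G.~Ciarlet, J.~Ne\v{c}as, \emph{Injectivity and self-contact in nonlinear elasticity}, Arch. Ration. Mech. Anal. 97 (1987), 171--188.

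\bibitem{CS} S.~Conti, B.~Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. 59 (2006), 830--868.

\bibitem{CT} G.~Cortesani, R.~Toader, \emph{A density result in SBV with respect to non-isotropic energies}, Nonlinear Anal. 38 (1999), 585--604.

\bibitem{CF} V.~Crismale, M.~Friedrich, \emph{Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity}, Arch. Ration. Mech. Anal. 237 (2020), 1041--1098.

\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013), 1943--1997.

\bibitem{DFT} G.~Dal Maso, G.~Francfort, R.~Toader, \emph{Quasistatic crack growth in nonlinear elasticity}, Arch. Ration. Mech. Anal. 176 (2005), 165--225.

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, \emph{Linearized elasticity as $\Gamma$-limit of finite elasticity}, Set-Valued Anal. 10 (2002), 165--183.

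\bibitem{DCL} E.~De Giorgi, M.~Carriero, A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989), 195--218.

\bibitem{FM} G.~Francfort, J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998), 1319--1342.

\bibitem{F17} M.~Friedrich, \emph{A derivation of linearized Griffith energies from nonlinear models}, Arch. Ration. Mech. Anal. 225 (2017), 425--467.

\bibitem{F20} M.~Friedrich, \emph{Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}, Math. Eng. 2 (2020), 75--100.

\bibitem{FSch} M.~Friedrich, B.~Schmidt, \emph{A quantitative geometric rigidity result in SBD}, arXiv:1503.06821.

\bibitem{FS} M.~Friedrich, F.~Solombrino, \emph{Functionals defined on piecewise rigid functions: Integral representation and $\Gamma$-convergence}, Arch. Ration. Mech. Anal. 236 (2020), 1325--1387.

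\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{GP} A.~Giacomini, M.~Ponsiglione, \emph{Non-interpenetration of matter for SBV deformations of hyperelastic brittle materials}, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 1019--1041.

\bibitem{JL} R.~L.~Jerrard, A.~Lorent, \emph{On multiwell Liouville theorems in higher dimension}, Adv. Calc. Var. 6 (2013). arXiv:0802.0850.

\bibitem{LM} G.~Lawlor, F.~Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. 166 (1994), 55--83.

\end{thebibliography}

\end{document}
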